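\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\dr}{\ud r}
\newcommand{\W}{W_{\mathrm{rel}}}
\newcommand{\ov}{\overline}

\begin{document}

\title[The excess energy of a sheet bonded to a sphere]{The excess energy of a thin circular sheet bonded to a sphere: a short proof of the sharp scaling law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A flat elastic disk of thickness $h$, held against a sphere by a stiff Winkler foundation, wrinkles in an outer annulus. Bella and Kohn identified the limit of the minimum energy as $h\to0$, and proved that the next-order correction lies between $ch$ and $h^{1-o(1)}$. We give a short, self-contained proof of their theorem. It also removes the loss in the upper bound, so the correction is of order exactly $h$. The lower bound comes from completing a square and integrating by parts. The upper bound comes from dividing the disk into about $h^{-1/2}$ sectors and placing a single train of equally spaced wrinkles in each.
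\end{abstract}

\maketitle

\section{Introduction}

A flat disk cannot be laid on a sphere without strain. If its radii keep their length, then its circles are too long for the parallels on which they land, and a thin sheet disposes of the surplus by wrinkling. When a stiff foundation ties the sheet to the sphere, the foundation and the bending resistance select a wavelength that is the same everywhere. Radial wrinkles, however, fan out. The pattern cannot be both exactly radial and exactly equally spaced, and this paper is about the price of the compromise.

The mechanics of such a sheet was studied by Hohlfeld and Davidovitch~\cite{HD} and by Davidovitch, Sun, and Grason~\cite{DSG}. We work in the setting of Bella and Kohn~\cite{BK}. They showed that, as the thickness $h$ tends to zero, the minimum energy converges to the minimum of a one-dimensional \emph{effective functional}. Their main theorem bounds the difference, the \emph{excess energy}, from below by $ch$ and from above by $h$ times a factor that diverges more slowly than any power of $1/h$. Bella and Rom\'an~\cite{BR} extended the analysis to softer substrates and, by refining the same construction, reduced that factor to a power of $|\log h|$. To our knowledge this is the best previous bound.

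The lower bound in~\cite{BK} uses an auxiliary $h$-dependent variational problem, stability estimates for its minimizer, and a comparison of the Fourier spectra of the sheet on nearby circles. The upper bounds in~\cite{BK,BR} superpose a growing number of Fourier modes, whose interactions must be shown to nearly cancel.

Our proof needs none of these steps. We expand the energy about the limiting stress, which is explicit, and obtain an exact formula for the excess energy that serves for both bounds. For the lower bound, the conflict between direction and spacing is expressed by a one-line identity, \eqref{virial} below. For the upper bound we use wave trains with disjoint supports. They do not interact, and the estimates reduce to counting derivatives. The result is an upper bound $Ch$, which matches the lower bound.

Several ingredients have precedents. From~\cite{BK} we take the effective functional and its minimizer (whose minimality we verify). We also take three features of their construction: the intermediate scale $h^{1/2}$, the cutoff of the amplitude at the edge of the wrinkled region, and the correction $rw/R$ to the radial displacement. Expanding about a limiting stress is a standard device; see \cite[Section~2]{Mar} for a stretched annulus, and~\cite{Tob} for convex duality in curvature-driven wrinkling. The constructions in~\cite{Tob} also join patches of simple patterns by cutoffs. Identity~\eqref{virial} is an instance of the multiplier method going back to Rellich~\cite{Rel}. Finally, domains of uniformly spaced wrinkles separated by zones of small amplitude were found in experiments and simulations, and explained by a coarse-grained theory, by Tovkach et al.~\cite{Tov}.

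Section~\ref{sec:model} describes the model and states the theorem. Section~\ref{sec:lb} states the formula for the excess energy (Proposition~\ref{prop}) and deduces the lower bound. The formula is verified in Section~\ref{sec:prop}, and Section~\ref{sec:ub} gives the construction.

\section{The model and the main results}\label{sec:model}

The sheet occupies the disk $\Omega=\{|x|<r_0\}\subset\R^2$, the sphere has radius $R$, and $\alpha_s>0$ measures the stiffness of the foundation. Throughout we write
\[
a:=\alpha_s^{1/2}.
\]
For an in-plane displacement $u\in H^1(\Omega;\R^2)$ and an out-of-plane displacement $\xi\in H^2(\Omega)$, the membrane strain and the height above the substrate are
\[
M:=\tfrac12\bigl(\nabla u+(\nabla u)^T\bigr)+\tfrac12\nabla\xi\otimes\nabla\xi,
\qquad
w:=\xi+\frac{|x|^2}{2R}.
\]
The energy is the sum of the F\"oppl--von K\'arm\'an membrane and bending terms and a substrate term:
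\begin{equation}\label{energy}
E_h(u,\xi):=\frac1{2\pi}\int_\Omega\Bigl(|M|^2+h^2|\nabla\nabla\xi|^2+a^2h^{-2}w^2\Bigr)\ud x .
\end{equation}
The effective functional acts on absolutely continuous functions $v:[0,r_0]\to\R$ with $v(0)=0$. It is
\begin{equation}\label{fnull}
F_0(v):=\int_0^{r_0}\biggl[\Bigl(v'+\frac{r^2}{2R^2}\Bigr)^2+\W\Bigl(\frac vr\Bigr)\biggr]r\dr,
\qquad
\W(\eta):=\begin{cases}\eta^2,&\eta\ge-2a,\\ -4a(a+\eta),&\eta\le-2a.\end{cases}
\end{equation}
(The factor $1/2\pi$ in~\eqref{energy} is not displayed in the definition of $E_h$ in~\cite{BK}, but it is the normalization used in the proofs there, which average over the angle. If it is omitted, $F_0$ must be replaced by $2\pi F_0$.)

\begin{theorem}\label{thm}
Let $0<\alpha_s<2^{-8}(r_0/R)^4$, and define the excess energy by
\[
\epsilon:=\inf_{u,\xi}E_h(u,\xi)-\min_{v(0)=0}F_0(v).
\]
There are positive constants $h_0$, $c_0$, $C_0$, depending only on $\alpha_s$, $r_0$, and $R$, such that
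\[
c_0h\le\epsilon\le C_0h\qquad\text{for all }h\in(0,h_0).
\]
\end{theorem}

Theorem~1 of~\cite{BK} is the same statement with $C_0$ replaced by $\kappa(1/h)$, where $\kappa(t)=\exp\bigl(c_1(\log t)^{1/2}\log\log t\bigr)$. Since $\kappa(t)\to\infty$ for every $c_1>0$, it follows from Theorem~\ref{thm} after decreasing $h_0$.

Both bounds rely on a description of the limiting state. Let $r_w:=(16ar_0R^2)^{1/3}$. The hypothesis on $\alpha_s$ says exactly that $r_w<r_0$. The minimizer of $F_0$ will turn out to be
\[
v_0(r):=-2ar+\begin{cases}
\dfrac{3r(r_w^2-r^2)}{16R^2},&r\le r_w,\\[2ex]
2ar_0\log\dfrac r{r_w}-\dfrac{r^3-r_w^3}{6R^2},&r\ge r_w.
\end{cases}
\]
We associate with it the radial stress $\sigma:=v_0'+r^2/(2R^2)$ and the hoop stress $\tau:=(r\sigma)'$. Explicitly,
\begin{equation}\label{stress}
\sigma(r)=-2a+\begin{cases}(3r_w^2-r^2)/(16R^2),&r\le r_w,\\ 2ar_0/r,&r\ge r_w,\end{cases}
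\qquad
\tau(r)=-2a+\frac{3(r_w^2-r^2)_+}{16R^2}.
\end{equation}
The two expressions for $\sigma$ agree at $r_w$, so $v_0$ and $r\sigma$ are $C^1$. Since $\sigma$ is strictly decreasing and vanishes at $r_0$, we have
\begin{equation}\label{signs}
\sigma>0\ \text{ on }[0,r_0),\qquad \tau(0)=\sigma(0)>0,\qquad \tau\ge-2a\ \text{ with equality on }[r_w,r_0].
\end{equation}
The fraction of arclength that the wrinkles must absorb is $\gamma:=\tau-v_0/r$. It vanishes for $r\le r_w$, while
\begin{equation}\label{gamma}
(r\gamma)'=\frac{r^2}{2R^2}-\frac{2ar_0}{r}=\frac{4r^3-r_w^3}{8R^2r}>0\qquad\text{on }[r_w,r_0].
\end{equation}
Thus on $[r_w,r_0]$ the function $\gamma$ is smooth and comparable to $r-r_w$.

\section{The lower bound}\label{sec:lb}

From now on $h\le1$. The constants $C$, and those implicit in $\lesssim$ and $O(\cdot)$, depend only on $\alpha_s$, $r_0$, and $R$. In polar coordinates we write
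\[
D:=\frac1r\partial_\theta,\qquad
\ov g(r):=\frac1{2\pi}\int_0^{2\pi}g(r,\theta)\ud\theta,\qquad
\langle g\rangle:=\int_0^{r_0}\ov g\,r\dr=\frac1{2\pi}\int_\Omega g\ud x .
\]
Subscripts on $u$ and $M$ denote components in the frame $(e_r,e_\theta)$. Since $D\xi=Dw$, we have
\begin{gather}
\begin{gathered}\label{polar}
M_{rr}=\partial_ru_r+\tfrac12(\partial_r\xi)^2,\qquad
M_{\theta\theta}=Du_\theta+\frac{u_r}r+\tfrac12(Dw)^2,\\
2M_{r\theta}=Du_r+\partial_ru_\theta-\frac{u_\theta}r+\partial_r\xi\,Dw,
\end{gathered}\\
|\nabla\nabla\xi|^2=(\partial_{rr}\xi)^2+2(\partial_rDw)^2+\Bigl(D^2w+\frac{\partial_r\xi}r\Bigr)^2,\label{hess}
\end{gather}
where $\partial_r\xi=\partial_rw-r/R$.

Testing the strain against a stress in equilibrium eliminates $u$. Indeed, if $u$ and $\xi$ are $C^1$ on $\ov\Omega$, and $p\in C^1[0,r_0]$ vanishes at both endpoints, then
\begin{equation}\label{work}
2\Bigl\langle\frac prM_{rr}+p'M_{\theta\theta}\Bigr\rangle
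=\Bigl\langle\frac pr(\partial_r\xi)^2+p'(Dw)^2\Bigr\rangle,
\end{equation}
because the terms containing $u$ add up to $2\int_0^{r_0}(p\,\ov{u_r})'\dr=0$. The choice $p=r\sigma$ leads to the following formula, as we check in Section~\ref{sec:prop}.

\begin{proposition}\label{prop}
The function $v_0$ minimizes $F_0$. Set $S:=\sigma\,e_r\otimes e_r+\tau\,e_\theta\otimes e_\theta$ and $q:=2(\sigma+\tau)/R$. Then for all $u\in C^1(\ov\Omega;\R^2)$ and $\xi\in C^2(\ov\Omega)$,
\begin{equation}\label{excess}
E_h(u,\xi)-F_0(v_0)=\bigl\langle|M-S|^2+\sigma(\partial_rw)^2+Q\bigr\rangle,
\end{equation}
where
\[
Q:=h^2|\nabla\nabla\xi|^2+\tau(Dw)^2+a^2h^{-2}w^2+qw .
\]
\end{proposition}

The term $\sigma(\partial_rw)^2$ penalizes wrinkles that are not radial. The term $Q$ penalizes wrinkles with the wrong spacing. To see this we introduce
\[
f:=hD^2w+\frac ah\,w,
\]
which vanishes when $w$ is a sinusoid of wavelength $2\pi h/\sqrt a$ along a circle. Integration by parts in $\theta$ gives
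\begin{gather}
\ov f=\frac ah\,\ov w,\qquad\qquad \ov{fw}=\frac ah\,\ov{w^2}-h\,\ov{(Dw)^2},\label{fw}\\
\ov{f^2}=h^2\,\ov{(D^2w)^2}-2a\,\ov{(Dw)^2}+a^2h^{-2}\,\ov{w^2}.\label{ff}
\end{gather}

\begin{lemma}\label{lm}
Let $\xi$ be smooth. For every $r\in(0,r_0)$,
\begin{gather}
\frac{2h}r\,\ov{(Dw)^2}=\bigl(\ov{fw}\bigr)'-2\,\ov{f\,\partial_rw},\label{virial}\\
\ov Q\ge\tfrac12\mathbf 1_{\{r>r_w\}}\ov{f^2}-C\bigl(h^2+\ov{w^2}\bigr).\label{Qbound}
\end{gather}
\end{lemma}

\begin{proof}
Differentiate the second identity in~\eqref{fw}, recalling that $(Dw)^2=r^{-2}(\partial_\theta w)^2$, and integrate by parts in $\theta$:
\[
\bigl(\ov{fw}\bigr)'=\frac{2a}h\,\ov{w\,\partial_rw}+2h\,\ov{D^2w\,\partial_rw}+\frac{2h}r\,\ov{(Dw)^2}.
\]
This is~\eqref{virial}.

By~\eqref{signs} we can fix $r_1\in(0,r_w)$ with $\tau\ge0$ on $[0,r_1]$. For $r\le r_1$ we have $Q\ge a^2h^{-2}w^2+qw\ge-Ch^2$, since $q$ is bounded. For $r\ge r_1$ put $y:=D\partial_rw$ and $z:=Dw/r$. Then $\partial_rDw=y-z$ and $r^{-1}\ov{D^2w\,\partial_r\xi}=-\ov{yz}$. Since $2(y-z)^2-2yz=2(y-\frac32z)^2-\frac52z^2$, formula~\eqref{hess} gives
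\[
\ov{|\nabla\nabla\xi|^2}\ge\ov{(D^2w)^2}-\frac5{2r^2}\,\ov{(Dw)^2}.
\]
Combining this with $\tau\ge-2a$, \eqref{fw}, and \eqref{ff}, we obtain
\[
\ov Q\ge\ov{f^2}+\frac{hq}a\,\ov f-\frac5{2r^2}\bigl(a\,\ov{w^2}-h\,\ov{fw}\bigr).
\]
As $r\ge r_1$, Young's inequality yields~\eqref{Qbound}.
\end{proof}

Identity~\eqref{virial} says that where wrinkles are present, $f$ and $\partial_rw$ cannot both be small. Their presence will follow from~\eqref{work}.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm}]
Since $H^2(\Omega)\subset W^{1,4}(\Omega)$, the energy is continuous on $H^1\times H^2$. It therefore suffices to prove that $\mathcal E:=E_h(u,\xi)-F_0(v_0)\gtrsim h$ when $u$ and $\xi$ are smooth on $\ov\Omega$. We may assume $\mathcal E\le h$. The substrate term in~\eqref{energy} then gives $\langle w^2\rangle\lesssim h^2$, so by~\eqref{excess} and~\eqref{Qbound},
\begin{equation}\label{X}
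X:=\bigl\langle|M-S|^2+\sigma(\partial_rw)^2+w^2+\mathbf 1_{\{r>r_w\}}f^2\bigr\rangle\le2\mathcal E+Ch^2\lesssim h .
\end{equation}
Fix nonnegative functions $p,\psi\in C_c^\infty(r_w,r_0)$, independent of $h$, with $p\not\equiv0$ and $\psi=1$ on the support of $p$. On their supports $\sigma\gtrsim1$ and $\tau=-2a$.

In~\eqref{work} we replace $M$ by $S$ and $\partial_r\xi$ by $-r/R$. By the Cauchy--Schwarz inequality the error is $O(X^{1/2}+X)=O(h^{1/2})$. Using~\eqref{stress} and~\eqref{gamma}, we find
\[
-\bigl\langle p'(Dw)^2\bigr\rangle
=\int_0^{r_0}\Bigl(\frac{r^2}{R^2}\,p-2\sigma p+4arp'\Bigr)\dr+O(h^{1/2})
=2\int_0^{r_0}(r\gamma)'p\dr+O(h^{1/2}).
\]
The last integral is a positive constant. Hence $\langle\psi(Dw)^2\rangle\gtrsim1$ for small $h$.

Now multiply~\eqref{virial} by $\psi$ and integrate:
\[
h\lesssim2h\int_0^{r_0}\frac\psi r\,\ov{(Dw)^2}\dr
=-\int_0^{r_0}\Bigl(\psi'\,\ov{fw}+2\psi\,\ov{f\,\partial_rw}\Bigr)\dr\lesssim X .
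\]
Since $X\le2\mathcal E+Ch^2$, we conclude that $\mathcal E\gtrsim h$ for small $h$.
\end{proof}

\section{Proof of Proposition~\ref{prop}}\label{sec:prop}

\begin{proof}[Proof of Proposition~\ref{prop}]
By~\eqref{fnull}, $\W(\eta)=\max_{s\ge-2a}(2s\eta-s^2)$, and the maximum is attained at $s=\max(\eta,-2a)$. Therefore every admissible $v$ satisfies
\[
\Bigl(v'+\frac{r^2}{2R^2}\Bigr)^2+\W\Bigl(\frac vr\Bigr)
\ge2\sigma\Bigl(v'+\frac{r^2}{2R^2}\Bigr)-\sigma^2+2\tau\,\frac vr-\tau^2 .
\]
Equality holds for $v=v_0$, since $\tau=\max(v_0/r,-2a)$ by~\eqref{signs} and the properties of $\gamma$. Integrate against $r\dr$. On the right, the terms containing $v$ give $2\int_0^{r_0}(r\sigma v)'\dr=0$. Thus
\begin{equation}\label{dual}
F_0(v)\ge F_0(v_0)=\Bigl\langle\sigma\frac{r^2}{R^2}-|S|^2\Bigr\rangle .
\end{equation}

Next, write $|M|^2=|M-S|^2+2(\sigma M_{rr}+\tau M_{\theta\theta})-|S|^2$ and apply~\eqref{work} with $p=r\sigma$. Together with~\eqref{dual} this gives
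\begin{align*}
\langle|M|^2\rangle
&=\Bigl\langle|M-S|^2+\sigma\Bigl(\partial_rw-\frac rR\Bigr)^2+\tau(Dw)^2-|S|^2\Bigr\rangle\\
&=F_0(v_0)+\bigl\langle|M-S|^2+\sigma(\partial_rw)^2+\tau(Dw)^2\bigr\rangle-\frac2R\int_0^{r_0}r^2\sigma\,\ov w\,'\dr .
\end{align*}
The last term, with its sign, equals $\langle qw\rangle$, because $r^2\sigma$ vanishes at both endpoints and $(r^2\sigma)'=r(\sigma+\tau)$. Adding the bending and substrate energies, we obtain~\eqref{excess}.
\end{proof}

\section{The upper bound}\label{sec:ub}

In view of~\eqref{excess} and~\eqref{ff}, we look for a deformation for which $M-S$, $\partial_rw$, and $f$ are all $O(h^{1/2})$. We explain the idea before giving the proof. Let
\[
\ell:=h/\sqrt a,\qquad N:=\lceil h^{-1/2}\rceil .
\]
The wave $\ell\sin(r\theta/\ell)$ has exactly the preferred wavelength on every circle. Its radial derivative is at most $|\theta|$, which is small enough in the sector $|\theta|\le\pi/N$. We therefore cut it off inside that sector and repeat it $N$ times around the disk. Because of the cutoff, arclength is absorbed unevenly along each circle. A tangential displacement of size $1/N$ evens it out. The cutoff depends on $\theta$ alone, so this displacement varies slowly with $r$, and the shear it causes is also of size $1/N$.

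This pattern is related to the one in~\cite{BK}. By Poisson summation, the azimuthal slope of their pattern is also a sum of wave trains centered on equally spaced rays. Those trains have compact support in frequency, so they overlap. Ours have compact support in angle.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm}]
\textsc{The deformation.}
Fix a smooth function $\zeta:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and define the amplitude
\[
A(r):=\zeta\bigl(N(r-r_w)\bigr)\sqrt{\gamma(r)} .
\]
By~\eqref{gamma}, $|(\sqrt\gamma\,)^{(j)}|\lesssim(r-r_w)^{1/2-j}$ for $r>r_w$ and $j=0,1,2$. Moreover $r-r_w\ge1/N$ on the support of $A$, and $\gamma\lesssim1/N$ wherever the cutoff differs from $1$. Hence
\begin{equation}\label{amp}
|A^2-\gamma|\lesssim\frac1N,\qquad|(A^2)'|\lesssim1,\qquad|A^{(j)}|\lesssim N^j\quad(j=0,1,2).
\end{equation}
Fix $\phi\in C_c^\infty(-\pi,\pi)$ with $\int\phi^2=2\pi$, and let $\Phi(s):=\int_{-\pi}^s(1-\phi^2)$. Then $\Phi(s)=s\mp\pi$ near $s=\pm\pi$, so $\Phi$ extends to a smooth $2\pi$-periodic function.

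In the sector $|\theta|\le\pi/N$, put $b:=A(r)\phi(N\theta)$ and $t:=r\theta/\ell$, and define
\begin{equation}\label{ansatz}
w:=2\ell\,b\sin t,\qquad
u_r:=v_0+\frac rR\,w,\qquad
u_\theta:=\frac{rA^2}N\,\Phi(N\theta)-\frac\ell2\,b^2\sin2t .
\end{equation}
Extend these three functions with period $2\pi/N$ in $\theta$, and set $\xi:=w-r^2/(2R)$. Since $b$ vanishes near the sides of the sector, $w$ and $u_\theta$ are smooth. For $r\le r_w$ they vanish, and $u=v_0e_r$ is a polynomial in $x$. Thus $u\in C^1(\ov\Omega;\R^2)$ and $\xi\in C^\infty(\ov\Omega)$, and Proposition~\ref{prop} applies.

\medskip\noindent\textsc{The estimates.}
For $r\le r_w$ we have $M=S$, $w=0$, and $Q=2h^2/R^2$. So let $r\ge r_w$ and $|\theta|\le\pi/N$. By~\eqref{amp}, $b=O(1)$, its first derivatives (with respect to $\partial_r$ and $D$) are $O(h^{-1/2})$, and its second derivatives are $O(h^{-1})$. The phase satisfies $Dt=1/\ell$, $\partial_rt=\theta/\ell=O(h^{-1/2})$, and $\partial_{rr}t=0$. Differentiating~\eqref{ansatz}, we get
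\begin{gather*}
w=O(h),\qquad\partial_rw=O(h^{1/2}),\qquad\partial_{rr}w=O(1),\\
Dw=2b\cos t+2\ell\,Db\,\sin t=2b\cos t+O(h^{1/2}),\qquad\partial_rDw=O(h^{-1/2}),\\
f=h\bigl(D^2w+\ell^{-2}w\bigr)=h\bigl(4\,Db\,\cos t+2\ell\,D^2b\,\sin t\bigr)=O(h^{1/2}).
\end{gather*}
Using also $|(A^2)'|\lesssim1$ and $\Phi'=1-\phi^2$, we get
\begin{gather*}
|u_\theta|+|\partial_ru_\theta|=O(h^{1/2}),\\
Du_\theta=A^2-b^2-b^2\cos2t+O(h^{1/2})=A^2-\tfrac12(Dw)^2+O(h^{1/2}).
\end{gather*}
Substitution into~\eqref{polar} gives
\begin{align*}
M_{rr}-\sigma&=\frac wR+\tfrac12(\partial_rw)^2=O(h),\\
2M_{r\theta}&=\partial_ru_\theta-\frac{u_\theta}r+\partial_rw\,Dw=O(h^{1/2}),\\
M_{\theta\theta}-\tau&=Du_\theta+\tfrac12(Dw)^2-\gamma+\frac wR=A^2-\gamma+O(h^{1/2})=O(h^{1/2}).
\end{align*}
Thus $|M-S|^2+\sigma(\partial_rw)^2=O(h)$.

Finally, $D^2w=O(h^{-1})$ and $\partial_r\xi/r=O(1)$, so~\eqref{hess} and the bounds above give $h^2|\nabla\nabla\xi|^2=h^2(D^2w)^2+O(h)$. Since $\tau=-2a$ and $qw=O(h)$, identity~\eqref{ff} shows that
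\[
\ov Q=\ov{f^2}+O(h)=O(h).
\]
Every term in~\eqref{excess} is therefore $O(h)$, and $\epsilon\le C_0h$.
\end{proof}

\end{document}
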